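\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\rk}{rk}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\FF{\mathbb{F}}
\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}
\def\cH{\mathcal{H}}
\def\cW{\mathcal{W}}
\def\cG{\mathcal{G}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\title[A Lefschetz theorem with tangencies]{On the fundamental groups of fiber-type curves: \\ a Lefschetz theorem with tangencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

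\begin{abstract}
We prove a Lefschetz theorem for fundamental groups which allows a projective surface to meet a hypersurface non-transversally. The tangencies have no effect on the group as long as their total weight is less than the degree of the surface and they split off no small component. This bound is optimal. The theorem contains Zariski's theorem on generic plane sections, and it extends a criterion of Nori's type from hyperplanes to arbitrary hypersurfaces.

We use it to answer a question of Cogolludo-Agust\'in and Elduque on fiber-type curves with mildly singular fibers. For instance, if a polynomial of degree $d$ is transversal to the line at infinity, then the complement of any union of irreducible nodal fibers has a free fundamental group, provided that there are fewer than $d^2/4$ nodes or that the nodes lie on a curve of degree less than $d/2$. For the rational homology version of this statement we determine the optimal bound on the number of nodes, which is $d^2/3$.
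\end{abstract}

\maketitle

\section{Introduction}

Two general theorems compute the fundamental group of a curve complement without computing a braid monodromy. The first is Zariski's theorem~\cite{Zariski}, along with its generalizations~\cite{Deligne-nodal,GM,Shimada-open,Shimada-weighted}. It applies to sections of an arbitrary hypersurface, but the section has to be generic. The second is Nori's theorem~\cite{Nori}. It allows singularities in any position, subject only to a numerical bound, but its conclusion is that the meridians commute. Neither of them applies to a curve which has a good reason to have a large group and has some accidental singularities as well.

Fiber-type curves, that is, finite unions of members of a pencil, are a basic instance of this situation. Cogolludo-Agust\'in and Elduque proved that a plane curve whose group is a free product of cyclic groups must be of fiber type~\cite{CE-orbifold}, and they computed the group of any union of generic members~\cite{CE-orbifold,CE-generic}. Some unions of singular members have been treated in special pencils, see~\cite{Libgober} and the references in~\cite{CE-generic}. In~\cite{CE-nodal}, Cogolludo-Agust\'in and Elduque ask for sufficient conditions, in terms of the topology of the fibers, for the group to remain a free product of cyclic groups when the curve contains mildly singular fibers. They show that nodes can already change the group. The fibers of
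\begin{equation}\label{eq:CE}
f_0(x,y)=x^6+y^6+6xy
\end{equation}
over $\pm4$ and $\pm4i$ are irreducible sextics with six nodes each. The complement of $f_0^{-1}\{4,4i\}$ has a free fundamental group, and the complement of $f_0^{-1}\{4,-4\}$ does not.

The main result of this paper, proved in section~\ref{sec:lefschetz}, combines the features of Zariski's and Nori's theorems. We define the \emph{weight} $e_z(D)$ of a singular point $z$ of a reduced curve $D$ as the sum of the squares of the multiplicities in its embedded resolution (see Definition~\ref{dfn:weight}). A node has weight $4$ and a cusp has weight $6$. Theorem~\ref{thm:main} is stated for sections of vector bundles. For maps to projective space it gives the following (see Corollary~\ref{cor:maps}).

\begin{thm}\label{thm:intro-main}
Let $\varphi:S\to\PP^n$ be a morphism from a smooth projective surface, let $L=\varphi^*\cO(1)$, and let $V\subset\PP^n$ be a hypersurface. Assume that $D=\varphi^*V$ is a reduced curve and that the preimage of each irreducible component of $V$ is irreducible. Let $Z$ be the set of points at which $\varphi$ is not transversal to $V$. If
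$$\sum_{z\in Z}e_z(D)<L^2,$$
then $\pi_1(S\setminus D)$ is the fundamental group of the $\CC^*$-bundle associated with $L\boxtimes\cO(-1)$ over $S\times(\PP^n\setminus V)$. In particular, it is a central extension of $\pi_1(S)\times\pi_1(\PP^n\setminus V)$ by a cyclic group, and it only depends on $S$, $L$ and $V$.
\end{thm}

There is no restriction on the singularities of $V$ or on the position of $Z$. The inequality cannot be relaxed, even for irreducible nodal curves (Example~\ref{ex:abelian}). Zariski's theorem is the case of a generic plane. The case of a hyperplane $V$ is the setting of~\cite{Nori}, where nodes are counted with weight $2$ and the weaker conclusion is obtained that the kernel of $\pi_1(S\setminus D)\to\pi_1(S)$ is abelian.

In section~\ref{sec:threshold} we apply this to the question above. A polynomial of degree $d$ is \emph{transversal at infinity} if its homogeneous part of degree $d$ has $d$ distinct linear factors. The following is Corollary~\ref{cor:poly}.

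\begin{thm}\label{thm:intro-poly}
Let $f:\CC^2\to\CC$ be a polynomial of degree $d$ which is transversal at infinity, and let $D=f^{-1}(B)$ be a finite union of irreducible fibers. Then $f_*:\pi_1(\CC^2\setminus D)\to\pi_1(\CC\setminus B)$ is an isomorphism in each of the following cases:
\begin{enumerate}
\item $\sum_{z\in\Sing D}e_z(D)<d^2$, for instance if $D$ is nodal with fewer than $d^2/4$ nodes;
\item $D$ is nodal and its nodes lie on a curve of degree less than $d/2$.
\end{enumerate}
\end{thm}

The bounds $d^2$ and $d/2$ are optimal whenever $6\mid d$ (Examples~\ref{ex:CE} and~\ref{ex:cusps}). The twelve nodes of $f_0^{-1}\{4,-4\}$ lie on a cubic, so the example in~\cite{CE-nodal} is extremal. Theorem~\ref{thm:function} is a version for pencils on any surface. Theorem~\ref{thm:pencil} is a version for the pencils $[f_q^p:f_p^q]$ which give rise to free products of cyclic groups. For these pencils, assuming $V(f_p)$ is smooth and transversal to $V(f_q)$, it decides for every set of atypical values of weight less than $q^2$ whether it is contained in a threshold set in the sense of~\cite{CE-nodal}.

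Finally, in section~\ref{sec:heights} we take a closer look at the number of nodes. The curve $f_0^{-1}\{4,-4\}$ has $d^2/3$ of them. Using heights instead of Lefschetz theory we show the following (see Theorem~\ref{thm:third}).

\begin{thm}\label{thm:intro-third}
Let $f$ and $D$ be as in Theorem~\ref{thm:intro-poly}. If $D$ is nodal with fewer than $d^2/3$ nodes, then the kernel of $f_*$ has finite abelianization. Whenever $6\mid d$, there are examples with exactly $d^2/3$ nodes in which this kernel is free of rank $2$.
\end{thm}

We do not know whether the kernel is actually trivial when the number of nodes is at least $d^2/4$ and less than $d^2/3$.

\section{Preliminaries}\label{sec:prelim}

All varieties are complex. We use the same letter for a vector bundle and its total space.

\subsection{Weights of curve singularities}

Let $D$ be a reduced curve in a smooth projective surface $S$, and let $Z\subset\Sing D$. Let $\sigma:\tilde S\to S$ be the minimal sequence of blow-ups over $Z$ such that, over $Z$, the strict transform $\tilde D$ is smooth and $\sigma^{-1}(D)$ has normal crossings. Note that the nodes in $Z$ are blown up.

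\begin{dfn}\label{dfn:weight}
The weight of $z\in Z$ is $e_z(D)=\sum m_i^2$, where the $m_i$ are the multiplicities of the successive strict transforms of $D$ at the centers of the blow-ups over $z$.
\end{dfn}

For example, an $A_k$ singularity has weight $2k+2$, and an ordinary $m$-fold point has weight $m^2$. The divisor $R=\sigma^*D-\tilde D$ is effective, its support is $\sigma^{-1}(Z)$, and
\begin{equation}\label{eq:R}
R^2=-\sum_{z\in Z}e_z(D).
\end{equation}

\subsection{Transversality}

\begin{dfn}\label{dfn:transversal}
Let $\Delta$ be a reduced hypersurface in a complex manifold $M$. A holomorphic map $s:S\to M$ is transversal to $\Delta$ at $x$ if either $s(x)\notin\Delta$, or the following holds. Near $s(x)$, the sets $\Delta\setminus\Sing\Delta$ and $\Sing\Delta$ (possibly empty) form a Whitney stratification of $\Delta$, and $s$ is transversal at $x$ to the stratum containing $s(x)$.
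\end{dfn}

\begin{rem}\label{rem:transversal}
Transversality holds at every point where the divisor $s^*\Delta$ is reduced and smooth. It also holds at $x$ if, near $s(x)$, the hypersurface $\Delta$ is the preimage of a plane curve by a submersion $\Theta$ to $\CC^2$ such that $\Theta\circ s$ is a local isomorphism. A generic plane in $\PP^n$ is everywhere transversal to a given hypersurface.
\end{rem}

The following is a standard consequence of Thom's first isotopy lemma~\cite[I.1.5]{GM}.

\begin{lemma}\label{lem:tube}
Let $E$ be a Hermitian holomorphic vector bundle on $S$, and let $\Delta\subset E$ be a hypersurface to which the zero section is everywhere transversal. If $\mathcal V\subset E$ is the bundle of closed balls of a small enough radius, then $S\setminus\Delta\hookrightarrow\mathcal V\setminus\Delta$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Choose a unitary connection. Its horizontal spaces are tangent to the zero section and to $\partial\mathcal V$. By Whitney's condition (a) and the compactness of $S$, they are transversal to the strata of $\Delta$ at all points of $2\mathcal V$ if the radius is small.

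Multiplication by a real number $t$, including $t=0$, maps horizontal spaces isomorphically onto horizontal spaces. Hence, for all $t\in I=(-2,2)$, the map $w\mapsto tw$ is transversal to the strata both on $\mathcal V$ and on $\partial\mathcal V$. By the isotopy lemma,
$$\mathcal M=\{(w,t)\in\mathcal V\times I\mid tw\notin\Delta\}\longrightarrow I$$
is a trivial fibration. The inclusion $(S\setminus\Delta)\times I\subset\mathcal M$ is a homotopy equivalence over $t=0$, where the fiber of $\mathcal M$ is a ball bundle over $S\setminus\Delta$. Thus it is also a homotopy equivalence over $t=1$.
\end{proof}

\subsection{Big divisors on surfaces}

Let $N$ be a big divisor on $S$. Recall its Zariski decomposition $N=P+N^-$, where $P$ is a nef $\QQ$-divisor with $P^2>0$, the $\QQ$-divisor $N^-$ is effective, and $P\cdot N^-=0$ (see~\cite[2.3.E]{Lazarsfeld}).

\begin{lemma}\label{lem:big}
The union $T_0$ of the irreducible curves $C$ with $P\cdot C=0$ is a curve or is empty. For some $m\geq1$, there are sections of $\cO(mN)$ which define an embedding of $S\setminus T_0$ in a projective space.
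\end{lemma}

\begin{proof}
By the Hodge index theorem, there are finitely many such curves and their intersection matrix is negative definite. Hence there is an effective $\QQ$-divisor $G$ supported on $T_0$ with $G\cdot C<0$ for all of them. Write $P$ as the sum of an ample and an effective $\QQ$-divisor. For small $\varepsilon>0$, this shows that $P-\varepsilon G$ is positive on all curves outside a fixed finite set. It is positive on the remaining ones too, since they satisfy either $P\cdot C>0$ or $G\cdot C<0$. By Nakai's criterion it is ample. The result follows because $N=(P-\varepsilon G)+(\varepsilon G+N^-)$, and the last term is effective and supported on $T_0$.
\end{proof}

\subsection{Fundamental groups}

We will use three known results. The first one was conjectured by Deligne in his work on nodal curves~\cite{Deligne-nodal}. Note that the morphism need not be proper, and the linear subspace need not be generic.

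\begin{thm}[Goresky--MacPherson {\cite[II.1.1]{GM}}]\label{thm:GM}
Let $W$ be a smooth connected variety, let $\Phi:W\to\PP^M$ be a morphism with finite fibers, and let $\Lambda\subset\PP^M$ be a linear subspace of codimension at most $\dim W-2$. Let $\Lambda_\varepsilon$ be its $\varepsilon$-neighborhood in the Fubini--Study metric. If $\varepsilon>0$ is small enough, then $\Phi^{-1}(\Lambda_\varepsilon)$ is connected and $\pi_1(\Phi^{-1}(\Lambda_\varepsilon))\to\pi_1(W)$ is an isomorphism. If $\Lambda$ is generic, the same is true for $\Phi^{-1}(\Lambda)$.
\end{thm}

\begin{lemma}[{\cite[\S1]{Nori}}]\label{lem:meridians}
Let $T$ be a hypersurface in a smooth connected variety $W$. Then $\pi_1(W\setminus T)\to\pi_1(W)$ is surjective, and its kernel is normally generated by one meridian around each irreducible component of $T$.
\end{lemma}

\begin{lemma}[{\cite[Lemma 1.5]{Nori}}]\label{lem:exact}
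Let $W\to W'$ be a morphism of smooth connected varieties whose general fiber $F$ is connected. If every fiber contains a point at which the morphism is smooth, then $\pi_1(F)\to\pi_1(W)\to\pi_1(W')\to1$ is exact.
\end{lemma}

\section{A Lefschetz theorem with tangencies}\label{sec:lefschetz}

The idea is to trade transversality for positivity. A section which is tangent to $\Delta$ becomes transversal after a birational modification of the ambient bundle, and this modification does not change the fundamental group of the complement of $\Delta$. The new bundle is no longer nef in general. We first show that bigness is enough.

\begin{prop}\label{prop:big}
Let $N$ be a big line bundle on a smooth projective surface $S$, with Zariski decomposition $P+N^-$. Let $E$ be a vector bundle such that $E\otimes N^{-1}$ is globally generated. Let $\Delta\subset E$ be an algebraic hypersurface to which the zero section is everywhere transversal, and let $D=S\cap\Delta$. Assume that every irreducible component $C$ of $D$ satisfies either $E_{|C}\subset\Delta$ or $P\cdot C>0$. Then the zero section induces an isomorphism
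$$i_*:\pi_1(S\setminus D)\to\pi_1(E\setminus\Delta).$$
\end{prop}

\begin{proof}
Let $k=\rk E$. A general choice of $k$ sections of $E\otimes N^{-1}$ gives a map $\iota:N^{\oplus k}\to E$ which is an isomorphism outside a divisor $T_1$ containing no component of $D$. Let $T_0$ and $s_0,\dots,s_l\in H^0(S,N^m)$ be as in Lemma~\ref{lem:big}. Set
$$T=T_0\cup T_1,\qquad S^\circ=S\setminus(D\cup T),\qquad W=E_{|S\setminus T}\setminus\Delta.$$
A point of $W$ over $x$ can be written uniquely as $\iota(w_1,\dots,w_k)$ with $w_j\in N_x$. We map it to
$$[w_1^m:\dots:w_k^m:s_0(x):\dots:s_l(x)]\in\PP^{k+l}.$$
This defines a morphism $\Phi$ on $W$. Its fibers are finite, since the last $l+1$ coordinates determine $x$. Let $\Lambda$ be the subspace where the first $k$ coordinates vanish, which has codimension $k=\dim W-2$.

Fix Hermitian metrics on $N$ and $E$, and let $\mathcal V$ be as in Lemma~\ref{lem:tube}. The set $W_\varepsilon=\Phi^{-1}(\Lambda_\varepsilon)$ is given in $W$ by
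$$\sum_j|w_j|^{2m}<\tan^2(\varepsilon)\sum_j|s_j(x)|^2.$$
The map $\iota$ and the sections $s_j$ are bounded on $S$. Hence $S^\circ\subset W_\varepsilon\subset\mathcal V\setminus\Delta$ for small $\varepsilon$. Theorem~\ref{thm:GM} and Lemma~\ref{lem:tube} now give a homomorphism
$$\rho:\pi_1(W)\cong\pi_1(W_\varepsilon)\longrightarrow\pi_1(\mathcal V\setminus\Delta)\cong\pi_1(S\setminus D),$$
with all base points taken in $S^\circ$. By construction, both compositions
$$\pi_1(S^\circ)\to\pi_1(W)\xrightarrow{\ \rho\ }\pi_1(S\setminus D),\qquad \pi_1(W)\xrightarrow{\ \rho\ }\pi_1(S\setminus D)\xrightarrow{\ i_*\ }\pi_1(E\setminus\Delta)$$
are induced by the inclusions. The second one is surjective, and hence so is $i_*$.

If a component $C$ of $T$ is contained in $D$, then $P\cdot C=0$, so $E_{|C}\subset\Delta$. Thus $W$ is obtained from $E\setminus\Delta$ by removing the irreducible hypersurfaces $E_{|C}\setminus\Delta$, where $C$ runs over the components of $T$ which are not contained in $D$. The zero section meets such a hypersurface transversally at a general point of $C$. Hence a meridian around it is given by a meridian around $C$ in $S^\circ$. This loop is trivial in $S\setminus D$, so it lies in the kernel of $\rho$.

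By Lemma~\ref{lem:meridians}, $\rho$ descends to $\bar\rho:\pi_1(E\setminus\Delta)\to\pi_1(S\setminus D)$. Since $\pi_1(S^\circ)\to\pi_1(S\setminus D)$ is surjective, $\bar\rho\circ i_*$ is the identity. Therefore $i_*$ is injective.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $L$ be a nef line bundle on a smooth projective surface $S$, and let $E$ be a vector bundle such that $E\otimes L^{-1}$ is globally generated. Let $\Delta\subset E$ be a reduced algebraic hypersurface, and let $s$ be a section of $E$ such that $D=s^*\Delta$ is a reduced curve. Let $Z\subset\Sing D$ be a set outside of which $s$ is transversal to $\Delta$. Assume that
\begin{enumerate}
\item\label{main1} for every irreducible component $C$ of $D$, either $E_{|C}\subset\Delta$ or $C-L$ is pseudo-effective, and
\item\label{main2} $\sum_{z\in Z}e_z(D)<L^2$.
\end{enumerate}
Then $s_*:\pi_1(S\setminus D)\to\pi_1(E\setminus\Delta)$ is an isomorphism.

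Moreover, \eqref{main2} can be replaced by the weaker condition that $\sigma^*L-R$ is big, where $\sigma$ and $R$ are as in section~\ref{sec:prelim}.
\end{thm}

\begin{proof}
Let $N=\sigma^*L-R$. If \eqref{main2} holds, then $N^2>0$ by~\eqref{eq:R}, and $N\cdot\sigma^*L=L^2>0$. Hence $N$ is big by Riemann--Roch. From now on we only assume that $N$ is big.

Let $\tilde E=\sigma^*E\otimes\cO(-R)$, so that $\tilde E\otimes N^{-1}$ is globally generated. Let $\xi$ be a section of $\cO(R)$ with divisor $R$, and define
$$\psi:\tilde E\to E,\qquad\psi(x,w)=s(\sigma(x))+\xi(x)w.$$
This map is an isomorphism over $S\setminus Z$. Let $\tilde\Delta=\psi^{-1}(\Delta)$ with its reduced structure. Since $s(Z)\subset\Delta$, it contains all the fibers of $\tilde E$ over $\sigma^{-1}(Z)$. Thus $\psi$ identifies $\tilde E\setminus\tilde\Delta$ with the complement in $E\setminus\Delta$ of finitely many fibers. These have codimension $2$, so
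$$\psi_*:\pi_1(\tilde E\setminus\tilde\Delta)\to\pi_1(E\setminus\Delta)$$
is an isomorphism. The zero section $\tilde S$ meets $\tilde\Delta$ in $\sigma^{-1}(D)$, and $\psi$ restricts to $s$ on $\tilde S\setminus\sigma^{-1}(D)=S\setminus D$. Hence it is enough to check the hypotheses of Proposition~\ref{prop:big} for $\tilde E$ and $\tilde\Delta$.

We start with transversality, which only needs to be checked over a point $z\in Z$. Let $G$ be a reduced equation of $\Delta$ near $s(z)$. Near a point of $\sigma^{-1}(z)$ one has $G\circ s\circ\sigma=\xi\tilde G$, where $\tilde G$ is a reduced local equation of $\tilde D$. By Taylor's formula, there are holomorphic functions $G_j$ such that
$$G(\psi(x,w))=\xi(x)\Big(\tilde G(x)+\sum_jw_jG_j(x,w)\Big).$$
At a point not in $\tilde D$ the second factor is a unit, and $\tilde\Delta$ is locally the preimage of the curve $\sigma^{-1}(z)$ by the bundle projection. At a point of $\tilde D$ there are coordinates $(u,v)$ on $\tilde S$ with $\sigma^{-1}(z)=\{u=0\}$ and $\tilde G=v$. Then $\tilde\Delta$ is locally the preimage of the coordinate axes by $(u,v+\sum w_jG_j)$. In both cases, the zero section is transversal to $\tilde\Delta$ by Remark~\ref{rem:transversal}.

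We now consider the components of $\sigma^{-1}(D)$. The restriction of $\tilde E$ to an exceptional curve lies in $\tilde\Delta$. The same holds for the strict transform of a component $C$ with $E_{|C}\subset\Delta$. Let $C$ be any other component of $D$, and write $\sigma^*C=\tilde C+R_C$. Then $R-R_C$ is effective, and
$$\tilde C=N+\sigma^*(C-L)+(R-R_C).$$
Let $P$ be the positive part of $N$. Since $P$ is nef and $C-L$ is pseudo-effective,
$$P\cdot\tilde C\geq P\cdot N=P^2>0.$$
This concludes the proof.
\end{proof}

\begin{cor}\label{cor:maps}
Theorem~\ref{thm:intro-main} holds. Its irreducibility hypothesis can be replaced by the condition that $C-L$ is pseudo-effective for every irreducible component $C$ of $D$.
\end{cor}

\begin{proof}
The pull-back of a component of $V$ is linearly equivalent to a positive multiple of $L$, so the second condition is weaker. Write $\varphi=[s_0:\dots:s_n]$ and regard $s=(s_0,\dots,s_n)$ as a nowhere vanishing section of $E=L^{\oplus(n+1)}$. Let $\Delta\subset E$ be given by the reduced homogeneous equation of $V$. The projection to $\PP^n$ from the complement of the zero section of $E$ is a submersion, so $s$ is transversal to $\Delta$ wherever $\varphi$ is transversal to $V$. Hence $\pi_1(S\setminus D)\cong\pi_1(E\setminus\Delta)$ by Theorem~\ref{thm:main}. Finally, $E\setminus\Delta\to S\times(\PP^n\setminus V)$ is the principal $\CC^*$-bundle associated with $L\boxtimes\cO(-1)$.
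\end{proof}

\section{Thresholds for fiber-type curves}\label{sec:threshold}

\subsection{Pencils on surfaces and polynomial maps}

Let $f$ be a non-constant rational function on a smooth projective surface $S$, with polar divisor $C_\infty$. For $\lambda\in\CC$, let $C_\lambda$ be the divisor of zeros of $f-\lambda$. Let $A$ be a reduced curve containing the support of $C_\infty$, and let $U=S\setminus A$. For a finite non-empty set $B\subset\CC$ we write $D_B=U\cap f^{-1}(B)$ and $U_B=U\setminus D_B$.

\begin{thm}\label{thm:function}
Assume that, for all $\lambda\in B$, the curve $C_\lambda$ is reduced and irreducible, and meets $A$ transversally at points which are smooth on both curves. If
$$\sum_{z\in\Sing D_B}e_z(D_B)<C_\infty^2,$$
then the graph of $f$ induces an isomorphism $\pi_1(U_B)\cong\pi_1(U)\times\pi_1(\CC\setminus B)$. The inequality can be replaced by the bigness of $\sigma^*C_\infty-R$, where $Z=\Sing D_B$.
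\end{thm}

\begin{proof}
Let $E=L=\cO(C_\infty)$, which is nef because the pencil has no fixed components. Let $s_\infty$ be a section with divisor $C_\infty$, and set
$$s=fs_\infty,\qquad\Delta=L_{|A}\cup\bigcup_{\lambda\in B}\{w=\lambda s_\infty\}.$$
The function $w/s_\infty$ identifies $L\setminus\Delta$ with $U\times(\CC\setminus B)$, and $s$ with the graph of $f$. The divisor $s^*\Delta=A+\sum_{\lambda\in B}C_\lambda$ is reduced and satisfies hypothesis~\eqref{main1} of Theorem~\ref{thm:main}. It remains to see that $s$ is transversal to $\Delta$ at every point $x\in A$.

If $x$ lies on none of the curves $C_\lambda$ with $\lambda\in B$, then $\Delta=L_{|A}$ near $s(x)$, and Remark~\ref{rem:transversal} applies to the bundle projection. Otherwise $A=\{u=0\}$ is smooth at $x$, and we can trivialize $L$ so that $s_\infty=u^a$ with $a\geq0$. By hypothesis, $(u,s-\lambda u^a)$ are local coordinates for some $\lambda$, and hence $(u,s)$ is a local isomorphism. Since $\Delta$ is given by $u\prod_{\lambda\in B}(w-\lambda u^a)=0$, Remark~\ref{rem:transversal} applies to $\Theta=(u,w)$.
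\end{proof}

Note that the singularities of $A$, and in particular those of the member $C_\infty$, are not counted.

\begin{cor}\label{cor:poly}
Theorem~\ref{thm:intro-poly} holds.
\end{cor}

\begin{proof}
Take $S=\PP^2$ and let $A$ be the line at infinity. Then $C_\infty=dA$, and every $C_\lambda$ is reduced and transversal to $A$. This gives the first case. In the second case $R=2\sum E_z$, where $E_z$ is the exceptional curve over the node $z$. Let $H$ be the pull-back of a line. If the nodes lie on a curve of degree $k<d/2$, then
$$dH-R=(d-2k)H+2\Big(kH-\sum E_z\Big)$$
is the sum of a big class and an effective class, so it is big.
\end{proof}

The irreducibility of the fibers is necessary for $f_*$ to be an isomorphism, since the rank of $H_1(\CC^2\setminus D)$ is the number of components of $D$.

\subsection{Free products of cyclic groups}

Let $1\leq p<q$ be coprime, and let $f_p,f_q\in\CC[x,y,z]$ be homogeneous of degrees $p$ and $q$. Assume that the divisor $V(f_p)$ is smooth and that the divisor $V(f_q)$ meets it transversally. Consider the pencil $F=[f_q^p:f_p^q]$. For a finite non-empty set $B\subset\PP^1$, let $C_B\subset\PP^2$ be the closure of $F^{-1}(B)$, and let $e(B)$ be the total weight of the singular points of $C_B$ which are not base points. We give $\PP^1\setminus B$ the orbifold structure with multiplicity $p$ at $[0:1]$ and $q$ at $[1:0]$, whenever these points are not in $B$. Then $\pi_1^{\orb}(\PP^1\setminus B)$ is a free product of cyclic groups.

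\begin{thm}\label{thm:pencil}
If $e(B)<q^2$, the following are equivalent:
\begin{enumerate}
\item\label{pen1} $F_*:\pi_1(\PP^2\setminus C_B)\to\pi_1^{\orb}(\PP^1\setminus B)$ is an isomorphism.
\item\label{pen2} The fibers of $F$ over the points of $B$ are irreducible.
\end{enumerate}
\end{thm}

\begin{proof}
The implication \eqref{pen1}$\Rightarrow$\eqref{pen2} follows by comparing the ranks of the abelianizations. Assume \eqref{pen2}. Let $\Delta_0\subset\CC^2$ be the closure of $\{(a,b)\neq0\mid[a^p:b^q]\in B\}$. The total space of $E=L=\cO(q)$ is the quotient of $(\CC^3\setminus0)\times\CC$ by $t\cdot(\mathbf x,w)=(t\mathbf x,t^qw)$. The map
$$\Theta:(\CC^3\setminus0)\times\CC\to\CC^2,\qquad\Theta(\mathbf x,w)=(w,f_p(\mathbf x))$$
is a surjective submersion. It is equivariant for the action $t\cdot(a,b)=(t^qa,t^pb)$. Let $\Delta=\Theta^{-1}(\Delta_0)/\CC^*$ and $s=f_q$.

At a base point, $f_q$ and $f_p$ give local coordinates. Hence $s$ is transversal to $\Delta$ there by Remark~\ref{rem:transversal}, and $s^*\Delta$ is reduced there. Every component of $C_B$ contains a base point, so $s^*\Delta=C_B$ is reduced. If $V(f_p)\subset C_B$, then the restriction of $E$ to $V(f_p)$ lies in $\Delta$. The other components of $C_B$ have degree $q$ or $pq$. Thus Theorem~\ref{thm:main} gives $\pi_1(\PP^2\setminus C_B)\cong\pi_1(E\setminus\Delta)$.

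The general fiber of $\Theta$ is the Milnor fiber of $f_p$, which is simply connected because $V(f_p)$ is smooth. By Lemma~\ref{lem:exact}, $\Theta$ induces an isomorphism on fundamental groups over $\CC^2\setminus\Delta_0$. Hence $\pi_1(E\setminus\Delta)$ is the quotient of $\pi_1(\CC^2\setminus\Delta_0)$ by the class of a general orbit of the unit circle. The map $[a^p:b^q]:\CC^2\setminus\Delta_0\to\PP^1\setminus B$ is a Seifert $\CC^*$-fibration with multiplicities $p$ and $q$, so this quotient is $\pi_1^{\orb}(\PP^1\setminus B)$. The resulting isomorphism is $F_*$.
\end{proof}

\begin{rem}
Let $\cT_F$ be the family of sets of atypical values defined in~\cite[\S3]{CE-nodal}, whose maximal elements are the threshold sets. Adding a general value to $B$ does not change $e(B)$. Hence a set $T$ of atypical values with $e(T)<q^2$ belongs to $\cT_F$ if and only if its fibers are irreducible.
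\end{rem}

\subsection{Sharpness of the hypotheses}\label{sec:sharp}

Let $M\subset\CC^2$ be a curve complement and let $\phi:\CC^2\to\CC^2$ be a general polynomial map of degree $k$. Embed $\CC^2\times M$ using the monomials of degree at most $k$ on the first factor and the coordinates on the second. The graph of $\phi$ is then a generic linear section, so $\pi_1(\phi^{-1}(M))\cong\pi_1(M)$ by Theorem~\ref{thm:GM}. Each singular point of the curve gives $k^2$ singular points of the same type in its preimage, and by Bertini's theorem there are no others. If $f$ is transversal at infinity, so is $f\circ\phi$.

\begin{exam}\label{ex:CE}
Let $f_0$ be as in~\eqref{eq:CE} and let $B=\{4,-4\}$. The kernel of $(f_0)_*$ is free of rank $2$ by~\cite[Theorem 4.1]{CE-nodal}. The nodes of $f_0^{-1}(B)$ are the points $(x,-x^5)$ with $x^{12}=1$, and they lie on the cubic $x^3+y^3=0$. Hence $f=f_0\circ\phi$ has degree $d=6k$, and $f^{-1}(B)$ has $d^2/3$ nodes, which lie on a curve of degree $d/2$. The group is unchanged, so both fibers are irreducible and $\ker f_*\cong\FF_2$.
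\end{exam}

\begin{exam}\label{ex:cusps}
Let $f_1=0$ be Zariski's sextic with six cusps on a conic, in a general affine chart. Its group surjects onto $\ZZ_2*\ZZ_3$. Hence the curve $f_1\circ\phi=0$, which is irreducible of degree $d=6k$ and total weight $36k^2=d^2$, has a non-abelian group.
\end{exam}

\begin{exam}\label{ex:abelian}
The weight $4$ of a node in Theorem~\ref{thm:intro-main} is optimal. Let $S'\to S$ be an \'etale double cover of abelian surfaces with involution $\jmath$. Let $C\subset S'$ be a general member of a sufficiently ample linear system, so that $C$ and $\jmath C$ are transversal. The image $D$ of $C$ is an irreducible curve with $C^2/2$ nodes and $D^2=2C^2$, so its total weight is exactly $D^2$. We may assume that $L=\cO(D)$ is very ample, and regard $D$ as a hyperplane section.

If the conclusion of the theorem held, we could pass to the double covers induced by $S'$. Then $S'\setminus(C\cup\jmath C)$ would have the same first Betti number as a $\CC^*$-bundle over $S'$ with non-zero Chern class, namely $4$. However, its first Betti number is $5$, because $C$ and $\jmath C$ are homologous.
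\end{exam}

\begin{exam}
Some hypothesis at the base points is needed. The polynomial $y^2-x^3+3x$ is a locally trivial fibration by punctured tori over $\CC\setminus\{\pm2\}$, so $\ker f_*\cong\FF_2$ for $B=\{\pm2\}$. The two special fibers are irreducible with one node each. Composing with automorphisms of $\CC^2$ makes the degree arbitrarily large.
\end{exam}

\section{Heights and the number of nodes}\label{sec:heights}

Throughout this section, $f$ is a polynomial of degree $d$ which is transversal at infinity, and $B\subset\CC$ is a finite set over which the fibers are irreducible and at worst nodal. Let $Z_\lambda$ be the set of nodes of the fiber over $\lambda\in B$, let $Z=\bigcup_{\lambda\in B}Z_\lambda$, and let $K$ be the kernel of $f_*:\pi_1(U_B)\to\pi_1(\CC\setminus B)$. Together with Example~\ref{ex:CE}, the following result gives Theorem~\ref{thm:intro-third}.

\begin{thm}\label{thm:third}
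If $\#Z<d^2/3$, then $K/K'$ is finite.
\end{thm}

If $K/K'$ is infinite, the Jacobian of the generic fiber has an isogeny factor with good reduction outside $B\cup\{\infty\}$. Every plane curve not contained in a fiber defines an algebraic point of this factor. We will see that the height of this point decreases when the curve passes through $Z$, and that it can be made negative if $Z$ is too small. We use the cohomological description of heights of Cox and Zucker~\cite{CZ}. The local term in Lemma~\ref{lem:local} is familiar for elliptic surfaces, see~\cite{CZ,BKK}.

\subsection{A factor of the Jacobian}

Let $\Sigma\subset\PP^1$ consist of $B$, the critical values of $f$, and $\infty$. Blow up $\PP^2$ $d$ times over each of the $d$ base points at infinity. Then blow up over points of $\CC^2\setminus f^{-1}(B)$ until all the fibers over $\Sigma\setminus B$ have normal crossing support. We obtain a morphism $g:X\to\PP^1$.

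Over the $i$-th base point there is a chain $E_{i,1},\dots,E_{i,d}$. The curve $E_i=E_{i,d}$ is a section with $E_i^2=-1$, and the others are $(-2)$-curves. Let $A$ be the strict transform of the line at infinity, $H$ the pull-back of a line, and $F$ a smooth fiber of $g$. Then
\begin{equation}\label{eq:classes}
F\sim dA+\sum_{i,j}(d-j)E_{i,j},\qquad H\sim A+\sum_{i,j}E_{i,j}.
\end{equation}

Let $\cH=R^1g_*\QQ$ on $\PP^1\setminus\Sigma$, with its intersection form $\langle\,,\rangle$. We identify its stalks with $H_1(F;\QQ)$. Its monodromy at $\infty$ has order dividing $d$, since after a base change of order $d$ the fibers tend to the smooth curve $z^d=f_d(x,y)$, where $f_d$ is the top degree part of $f$.

The local system $\cH$ is semisimple, and the center of its endomorphism algebra consists of morphisms of variations of Hodge structure~\cite[\S4.2]{Deligne-Hodge}. Write $\cH=\cW\oplus\cW'$, where $\cW$ is the sum of the isotypic components with trivial local monodromy at all points of $\Sigma\setminus(B\cup\{\infty\})$, and $\cW'$ is the sum of the remaining ones. This is an orthogonal decomposition of variations of Hodge structure. Let $r=\rk\cW$.

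\begin{lemma}\label{lem:W}
If $K/K'$ is infinite, then $r>0$.
\end{lemma}

\begin{proof}
Let $F^\circ$ be a general fiber of $f$. By Lemma~\ref{lem:exact}, $K$ is finitely generated and $M=K/K'\otimes\QQ$ is a quotient of $H_1(F^\circ;\QQ)$. The monodromy acts on $M$ through $\pi_1(\CC\setminus B)$. The quotient of $M$ by the classes of the $d$ punctures of $F^\circ$ is a quotient of $\cH$ with trivial local monodromy outside $B\cup\{\infty\}$. If $r=0$, it vanishes. Since the classes of the punctures are invariant, the monodromy then acts trivially on $M$. As $\pi_1(\CC\setminus B)$ is free, it follows that $M$ is the kernel of $H_1(U_B;\QQ)\to H_1(\CC\setminus B;\QQ)$. This kernel is zero because the fibers over $B$ are irreducible.
\end{proof}

Let $\lambda\in B$. Since the fiber over $\lambda$ is irreducible, its vanishing cycles $\delta_z$, for $z\in Z_\lambda$, are linearly independent in $\cH$. The local monodromy is $1+N_\lambda$, where
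$$N_\lambda v=\pm\sum_{z\in Z_\lambda}\langle v,\delta_z\rangle\delta_z$$
and the sign only depends on conventions. We give the isotropic space $N_\lambda\cH$ the inner product for which the $\delta_z$ form an orthonormal basis. Then
\begin{equation}\label{eq:inner}
(N_\lambda v,N_\lambda v')=\pm\langle v,N_\lambda v'\rangle.
\end{equation}
In particular $N_\lambda\cW$ and $N_\lambda\cW'$ are orthogonal, so the $\cW$-component $\delta_z^{\cW}$ of $\delta_z$ is its orthogonal projection to $N_\lambda\cW$. Define
$$m_z=\|\delta_z^{\cW}\|^2,\qquad\tau_\lambda=\dim N_\lambda\cW,\qquad\tau=\sum_{\lambda\in B}\tau_\lambda.$$
Taking the trace of this projection, and using that $N_\lambda\cW$ is isotropic, we obtain
\begin{equation}\label{eq:trace}
\sum_{z\in Z_\lambda}m_z=\tau_\lambda\leq r/2.
\end{equation}

\subsection{The height class}

Let $X^\circ=X\setminus g^{-1}(\Sigma)$. On the family $X^\circ\times_{\PP^1}X\to X^\circ$, the diagonal minus $\frac1d\sum E_i$ has degree zero on the fibers. By the Leray spectral sequence it defines a class in $H^1(X^\circ,g^*\cH)$. Let $\alpha\in H^1(X^\circ,g^*\cW)$ be its $\cW$-component. It has the following two properties.
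\begin{itemize}
\item[(a)] Its restriction to $F$ is, up to sign, the projection $H_1(F;\QQ)\to\cW$.
\item[(b)] If a holomorphic disc in $X$ meets $g^{-1}(\Sigma)$ only at its center, then the pull-back of $\alpha$ to the punctured disc is zero.
\end{itemize}
To see (b), pull back the family to the disc and resolve it. A divisor of degree zero on the fibers can be corrected by a vertical $\QQ$-divisor so as to have degree zero on each component of the central fiber, and then its rational cohomology class vanishes.

Let $\Gamma$ be a compact Riemann surface, and let $\gamma:\Gamma\to X$ be a smooth map such that $\Gamma^\circ=\gamma^{-1}(X^\circ)$ has finite complement. We denote by $H^1_p(\Gamma^\circ,\cH)$ the image of compactly supported cohomology in $H^1(\Gamma^\circ,(g\gamma)^*\cH)$, and similarly for $\cW$. The cup product and $\langle\,,\rangle$ define a quadratic form $h$ on this space, whose sign we fix as follows. If $\gamma$ is holomorphic, the Leray spectral sequence identifies $H^1_p(\Gamma^\circ,\cH)$ with the space of classes in $H^2$ of a smooth model of $\Gamma\times_{\PP^1}X$ which are orthogonal to all fiber components, modulo the class of a fiber. We take $h$ to be minus the self-intersection.

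If $\gamma$ is holomorphic, then $\gamma^*\alpha$ is the $\cW$-component of a divisor class. The projection to $\cW$ is a rational endomorphism of the Jacobian, so $\gamma^*\alpha$ is again the class of a $\QQ$-divisor. By the Hodge index theorem,
\begin{equation}\label{eq:positive}
h(\gamma^*\alpha)\geq0.
\end{equation}

Let $j:X^\circ\hookrightarrow X\setminus Z$ and $\cG=j_*g^*\cW$. We claim that $\alpha$ lies in the subspace $H^1(X\setminus Z,\cG)$ of $H^1(X^\circ,g^*\cW)$. This means that it vanishes on the local fundamental group of $X^\circ$ at every point of $g^{-1}(\Sigma)\setminus Z$. If this group is $\ZZ$, use (b). Otherwise it is $\ZZ^2$ and the point lies over $\Sigma\setminus B$, so $d\ZZ^2$ acts trivially on $\cW$. A rational class is determined by its restriction to $d\ZZ^2$, which is a homomorphism. By (b), it vanishes on $(d,d)$ and $(d,2d)$. This proves the claim.

The pairing $\cG\otimes\cG\to j_*\QQ=\QQ$ now gives a class $\eta=\pm\,\alpha\cup\alpha$ in $H^2(X\setminus Z;\QQ)=H^2(X;\QQ)$. By the naturality of cup products, the sign can be chosen so that
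\begin{equation}\label{eq:eta}
\eta\cdot\gamma_*[\Gamma]=h(\gamma^*\alpha)\qquad\text{whenever }\gamma(\Gamma)\cap Z=\emptyset.
\end{equation}

\begin{lemma}\label{lem:global}
The class $\eta$ is non-negative on every exceptional curve of $X\to\PP^2$. Moreover, $r\leq\tau$ and $\eta\cdot H\leq\tau/d$.
\end{lemma}

\begin{proof}
One has $\eta\cdot E_i\geq0$ by~\eqref{eq:positive} and~\eqref{eq:eta}. An exceptional curve over a point of $\CC^2$ is a sphere on which $\cG$ is constant. For $j<d$, the restriction of $\cG$ to $E_{i,j}$ is the direct image of a local system with finite monodromy on $\CC$ or $\CC^*$. In both cases the restriction of $\cG$ has no $H^1$, so $\eta$ vanishes on the curve. By (a), $|\eta\cdot F|=r$. Hence~\eqref{eq:classes} gives
\begin{equation}\label{eq:etaH}
\eta\cdot H\leq\frac rd+\sum_{i=1}^dh(\alpha_i),
\end{equation}
where $\alpha_i\in H^1_p(\PP^1\setminus\Sigma,\cW)$ is the restriction of $\alpha$ to $E_i$.

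Since $b_1(X)=0$, the self-dual local system $\cW$ has no invariants or coinvariants. Thus, by the Euler characteristic formula, $\dim H^1_p(\PP^1\setminus\Sigma,\cW)+2r$ is the sum over $\Sigma$ of the codimensions of the local invariants. The points of $B$ contribute $\tau$, the point $\infty$ contributes at most $r$, and the others contribute nothing. Hence
$$0\leq\dim H^1_p(\PP^1\setminus\Sigma,\cW)\leq\tau-r.$$

Since $X$ is rational, $h$ is positive definite on $H^1_p(\PP^1\setminus\Sigma,\cH)$. The class $\alpha_i$ is the orthogonal projection of the class $\beta_i$ defined by $E_i-\frac1d\sum_lE_l$. The divisors $\hat E_i=\frac1d\sum_jjE_{i,j}$ are pairwise disjoint and satisfy $\hat E_i^2=-1/d$. If $\sum c_i=0$, then $\sum c_i\hat E_i$ is the sum of a vertical divisor and a representative of $\sum c_i\beta_i$ orthogonal to all fiber components. Vertical divisors have non-positive square, so
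$$h\Big(\sum c_i\alpha_i\Big)\leq h\Big(\sum c_i\beta_i\Big)\leq-\Big(\sum c_i\hat E_i\Big)^2=\frac1d\sum c_i^2.$$
As $\sum\alpha_i=0$, the inequality between the outer terms holds for all $c\in\RR^d$. Thus the Gram matrix of the $\alpha_i$ has rank at most $\tau-r$ and eigenvalues at most $1/d$. Its trace $\sum h(\alpha_i)$ is at most $(\tau-r)/d$, and the result follows from~\eqref{eq:etaH}.
\end{proof}

\subsection{The contribution of the nodes}

At each $z\in Z_\lambda$ we fix analytic coordinates $(x_1,x_2)$ on a bidisc such that $f-\lambda=x_1x_2$.

\begin{lemma}\label{lem:local}
Let $\gamma:\Gamma\to X$ be the normalization of an irreducible curve which is not contained in a fiber of $g$. For $y\in\gamma^{-1}(Z)$, let $a_y$ and $b_y$ be the orders of vanishing of $x_1\circ\gamma$ and $x_2\circ\gamma$ at $y$. Then
$$\eta\cdot\gamma_*[\Gamma]=h(\gamma^*\alpha)+\sum_{y\in\gamma^{-1}(Z)}m_{\gamma(y)}\frac{a_yb_y}{a_y+b_y}.$$
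\end{lemma}

\begin{proof}
Choose disjoint small discs $\Omega_y$ around the points $y$. Perturb $\gamma$ in the interior of each disc by subtracting small generic constants, multiplied by a cut-off function, from its two coordinates. We obtain a homotopic map $\gamma'$ which avoids $Z$. On $\Omega_y$, it meets $\{x_1=0\}$ at $a_y$ points and $\{x_2=0\}$ at $b_y$ points, holomorphically and transversally. Let $\Omega_y'$ be the complement of these points in $\Omega_y$.

By (b), $\gamma^*\alpha$ is represented by a compactly supported closed form $\omega$ on $\Gamma^\circ$ which vanishes on the discs. The maps $\gamma$ and $\gamma'$ agree outside smaller discs, and $\gamma'^*\alpha$ vanishes near the new punctures. Hence $\gamma'^*\alpha$ is represented by $\omega+\sum\omega_y$, where $\omega_y$ is closed with compact support in the interior of $\Omega_y'$. The supports are disjoint, so~\eqref{eq:eta} gives
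$$\eta\cdot\gamma_*[\Gamma]=h(\gamma^*\alpha)+\sum_yh(\omega_y).$$

Fix $y$, and write $z=\gamma(y)$, $a=a_y$, $b=b_y$ and $N=N_\lambda$. On the complement of the axes in the bidisc, $\alpha$ is given by a cocycle $c$ on the group $\ZZ^2$ generated by the meridians $\mu_1,\mu_2$, both of which act by $1+N$. By (b), $c(\mu_1),c(\mu_2)\in N\cW\subset\ker N$, so $c$ is a homomorphism to $N\cW$. The loop $\mu_1\mu_2^{-1}$ is the vanishing cycle, so (a) gives $c(\mu_1)-c(\mu_2)=\pm\delta_z^{\cW}$. A coboundary adds the same vector of $N\cW$ to both values.

Let $u_1,\dots,u_{a+b}$ be the periods of $\omega_y$ along standard loops around the punctures, based on $\partial\Omega_y$. They define a cocycle which is cohomologous to the pull-back of $c$ and vanishes on $\partial\Omega_y$, so $\sum u_i=0$. Therefore, up to a common sign, $a$ of them are equal to $\frac b{a+b}\delta_z^{\cW}$ and $b$ of them are equal to $-\frac a{a+b}\delta_z^{\cW}$.

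We claim that $h(\omega_y)=\sum\|u_i\|^2$. Cut the disc along disjoint paths from the punctures to the boundary, and write $\omega_y=dv$, where $v$ vanishes at the base point. Along the boundary, $v$ is locally constant with values in the isotropic space $N\cW$. Near the $i$-th puncture it is a constant $v_i$ with $Nv_i=\pm u_i$. By Stokes' theorem, the integral of $\langle dv\wedge dv\rangle$ is a sum over the cuts, and the $i$-th cut contributes $\pm\langle v_i,Nv_i\rangle$. By~\eqref{eq:inner}, this proves the claim up to a universal sign. To fix the sign, consider two nodal fibers with the same vanishing cycle $\delta$, and $u_1=-u_2=\delta$. The class is then dual to the sphere formed by the two thimbles, which has self-intersection $-2$. Hence the sign is positive.

It follows that $h(\omega_y)=m_z(ab^2+ba^2)/(a+b)^2=m_z\,ab/(a+b)$.
\end{proof}

For $z\in Z$ and $0<\theta<1$, let $\operatorname{ord}_{z,\theta}$ be the monomial valuation which gives $x_1$ and $x_2$ the values $\theta$ and $1-\theta$. For a non-zero germ $G$ at $z$, define
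$$\nu_z(G)=2\int_0^1\operatorname{ord}_{z,\theta}(G)\,d\theta.$$
This is additive in products, and $\nu_z(x_1)=\nu_z(x_2)=1$. Let $G$ be the equation of a branch on which $x_1$ and $x_2$ have orders $a$ and $b$. Its Newton polygon has vertices $x_1^b$ and $x_2^a$, so
\begin{equation}\label{eq:nu}
\nu_z(G)=2\int_0^1\min\big(b\theta,a(1-\theta)\big)\,d\theta=\frac{ab}{a+b}.
\end{equation}

\begin{prop}\label{prop:inequality}
Every non-zero polynomial $G\in\CC[x,y]$ satisfies
$$\sum_{z\in Z}m_z\,\nu_z(G)\leq\frac\tau d\deg G.$$
\end{prop}

\begin{proof}
We may assume that $G$ is irreducible. If it defines a component of a fiber over a point not in $B$, the left-hand side is zero. If $G=f-\lambda$ with $\lambda\in B$, the left-hand side is $2\tau_\lambda\leq r\leq\tau$, by~\eqref{eq:trace} and Lemma~\ref{lem:global}.

Otherwise, let $\gamma$ be the normalization of the strict transform of $\{G=0\}$. By Lemma~\ref{lem:local}, \eqref{eq:positive} and~\eqref{eq:nu}, the left-hand side is at most $\eta\cdot\gamma_*[\Gamma]$. By Lemma~\ref{lem:global}, this is at most $(\deg G)\,\eta\cdot H\leq\tau\deg G/d$.
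\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:third}]
Suppose that $K/K'$ is infinite. By Lemmas~\ref{lem:W} and~\ref{lem:global}, $\tau\geq r>0$. Since $\#Z<d^2/3$, we can choose $\kappa>3$ with $\kappa^2\,\#Z<3d^2$. Let $n$ be a large integer and let $M=\kappa n/d$.

The region $\sqrt i+\sqrt j<\sqrt M$ in the first quadrant has area $M^2/6$, and it contains $M^2/6+O(M)$ lattice points. At each $z\in Z$, we ask that the coefficients of the corresponding monomials $x_1^ix_2^j$ vanish. This is a total of
$$\frac{\kappa^2\,\#Z}{6d^2}\,n^2+O(n)$$
linear conditions, which is less than $n^2/2$ for large $n$. Hence some non-zero polynomial $G$ of degree at most $n$ satisfies all of them.

By the Cauchy--Schwarz inequality, $i\theta+j(1-\theta)\geq(\sqrt i+\sqrt j)^2\theta(1-\theta)$. Thus $\operatorname{ord}_{z,\theta}(G)\geq M\theta(1-\theta)$, and so $\nu_z(G)\geq M/3>n/d$ for all $z\in Z$. By~\eqref{eq:trace}, $\sum_zm_z\nu_z(G)>\tau n/d$. This contradicts Proposition~\ref{prop:inequality}.
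\end{proof}

\end{document}
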